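# A SHORT PROOF OF THE STRUCTURE THEOREM FOR AN AXISYMMETRIC VORTEX DENSITY MODEL

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Athavale, Jerrard, Novaga and Orlandi described the minimizer of a degenerate weighted total variation functional that models a rotating Bose–Einstein condensate. We give a short proof of their theorem, which needs neither a weighted isoperimetric inequality nor a representation of the subdifferential. One differential inequality along the level curves yields both the $BV$ bound and the flat zones. One clause of the original statement, that every component of a superlevel set reaches the boundary, is false as stated. We give a counterexample, and we prove the clause for convex trapping potentials.

## 1. INTRODUCTION

Let $\rho\in C^2(\mathbb R^2)$ and $\alpha>0$, and set $\Omega:=\{(r,z): r>0,\ \rho(r,z)>0\}$. We study the functional
$$I(u)=J(u)+\int_\Omega (u-u_0)^2g\,dr\,dz,\qquad u_0=\alpha r^2,\quad g=\frac{\rho}{r},$$
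where
$$J(u)=\int_\Omega\rho\,|Du|=\sup\Big\{\int_\Omega u\operatorname{div}(\rho\xi):\ \xi\in C^1_c(\Omega;\mathbb R^2),\ |\xi|\le1\Big\}.$$
This is a weighted form of the Rudin–Osher–Fatemi energy [8]. It was obtained in [3] as a limiting description of an axisymmetric rotating condensate with Thomas–Fermi density $\rho$. Level curves of the minimizer represent vortex lines, and regions where it is constant carry no vorticity.

Our hypotheses are those of [2, Theorem 5.1]. Namely,
$$\Omega\text{ is nonempty and bounded},\qquad \rho+|\nabla\rho|>0\ \text{ on }\partial\Omega,\tag{1.1}$$
and one of the following holds:

- **(A)** $\partial_r\rho\le0$ in $\Omega$;
- **(B)** $\overline\Omega\subset\{r>0\}$.

That theorem, due to Athavale, Jerrard, Novaga and Orlandi, characterizes the minimizer, shows that it has flat zones and bounded variation, and describes its level sets. (Statement numbers in [2] refer to the arXiv version.) The original proof has three substantial ingredients:

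- a description of $\partial J$ through Anzellotti pairings;
- a weighted relative isoperimetric inequality, proved by lifting to a higher dimension, which gives the flat zones;
- a first variation argument with cutoffs, which gives the $BV$ bound.

Our main observation is that the length estimate behind the $BV$ bound already forces the flat zones. That estimate removes the weight from the perimeter of a level set, after which the isoperimetric inequality of the Euclidean plane applies. The second ingredient therefore disappears. The first is replaced by the coarea formula, and the third by an integration along a curve. We use no result of [2]. Besides textbook facts on convexity [4] and $BV$ functions [1], we need only interior regularity for almost minimal boundaries [9], which [2] also uses.

We prove every assertion of the theorem under its original hypotheses, with one necessary exception. Conclusion (8) in [2] includes the claim that, under (A), each component of a superlevel set reaches $\partial\Omega$. **This claim is false**, even for smooth $\rho$ with $\partial_r\rho<0$ (Proposition 5.3). We show that it holds when $\sqrt\rho$ is concave (Proposition 5.4), which covers the convex traps that motivate (A).

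Several of our steps have precedents. The reduction to level sets is standard in total variation denoising. The competitors used for conclusion (6) and for simple connectivity are those of [2]. The use of the curve equation to bound length and to obtain orthogonality is due to Montero and Stephens [7]; see the account in [2, Section 4]. For the unweighted problem in $\mathbb R^n$, Jalalzai [6] derived flat zones from the isoperimetric inequality, and Section 4 reduces the degenerate problem to that argument.

Plan of the paper: Section 2 contains the convex analysis. Section 3 bounds the length of the level curves, and Section 4 deduces the flat zones. The theorem is stated and assembled in Section 5. The appendix concerns only the clause that needs correction.

## 2. Convex duality and level sets

**2.1. Notation.** Positive constants $c,C$ depend only on $\rho$ and $\alpha$. By (1.1) and compactness,
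$$\rho+|\nabla\rho|^2\ge c\quad\text{on }\overline\Omega.\tag{2.1}$$
In particular $\Sigma:=\partial\Omega\cap\{r>0\}$ is a $C^2$ curve on which $\rho=0$, with inner normal $\nabla\rho/|\nabla\rho|$. Under (A),
$$(r,z)\in\Omega,\ \ 0<s<r\quad\Longrightarrow\quad (s,z)\in\Omega\ \text{ and }\ \rho(s,z)\ge\rho(r,z).\tag{2.2}$$

We work in $H=L^2(\Omega,g\,dr\,dz)$, which contains $u_0$. The subdifferential $\partial J$, the conjugate $J^*$ and the quantity
$$\|p\|_*:=\sup\{\langle p,v\rangle: v\in H,\ J(v)\le1\}$$
all refer to the inner product of $H$.

**2.2. The minimizer.** The functional $J$ is convex, lower semicontinuous and positively 1-homogeneous on $H$. Thus $I$, being strictly convex and coercive, has a unique minimizer $w$. Truncation gives $0\le w\le T:=\sup_\Omega u_0$.

Write $p:=2(u_0-w)$. By [4, Chapter I, §5], minimality of $w$ is equivalent to each of the inclusions
$$p\in\partial J(w),\qquad w\in\partial J^*(p).\tag{2.3}$$
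By homogeneity, these are equivalent to
$$\langle p,v\rangle\le J(v)\ \text{ for all }v\in H,\qquad \langle p,w\rangle=J(w).\tag{2.4}$$

**2.3. Level sets.** Call $F\subset\Omega$ *admissible* if $\chi_F\in H$ and $P(F):=J(\chi_F)<\infty$. For $t\ne0$ define
$$h_t:=2\Big(\alpha r-\frac tr\Big),\qquad I_t(F):=P(F)-\operatorname{sign}(t)\int_F\rho h_t .$$
Let $E_t(u):=\{\operatorname{sign}(t)(u-t)>0\}$ and $E_t:=E_t(w)$.

**Lemma 2.1.** *For every $t>0$ the set $E_t$ is admissible, and every admissible $F$ satisfies*
$$I_t(F)\ge2\int_F(t-w)g,\qquad\text{with equality for }F=E_t.\tag{2.5}$$
*Hence $E_t$ minimizes $I_t$. If $|\{w=t\}|=0$, it is the only minimizer up to null sets.*

*Proof.* We have $\chi_{E_t}\le w/t\in H$. The coarea formula, Fubini's theorem and (2.4) give
$$\int_0^\infty\big(P(E_t)-\langle p,\chi_{E_t}\rangle\big)\,dt=J(w)-\langle p,w\rangle=0 .$$
The integrand is nonnegative, so it vanishes for a.e. $t$. Since $\chi_{E_s}\to\chi_{E_t}$ in $H$ as $s\downarrow t$, lower semicontinuity shows that it vanishes for every $t>0$. Now (2.5) follows from the identity
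$$I_t(F)=\big(P(F)-\langle p,\chi_F\rangle\big)+2\int_F(t-w)g .$$
The last integral is least exactly when $\{w>t\}\subset F\subset\{w\ge t\}$ up to null sets. $\square$

## 3. Length and boundary behavior of level curves

Let $\operatorname{Per}$ denote Euclidean perimeter. We use the planar case of the classical regularity theorem for almost minimal boundaries [9]:

> *Let $E$ have locally finite perimeter in an open set $U\subset\mathbb R^2$. Suppose that $\operatorname{Per}(E;B_s)\le \operatorname{Per}(F;B_s)+Ks^2$ for all small discs $B_s\Subset U$ of radius $s$ and all $F$ with $E\triangle F\Subset B_s$. Then in $U$, after a change on a null set, $E$ is open and is locally the subgraph of a $C^1$ function near each boundary point.*

For $t>0$ this applies to $E_t$ on every $U\Subset\Omega$, because there $\rho$ is Lipschitz and bounded below, and $h_t$ is bounded. Indeed, comparison with $E_t\setminus B_s$ gives $\operatorname{Per}(E_t;B_s)\le Ks$, and comparison with $F$ gives $(1-Ks)\operatorname{Per}(E_t;B_s)\le \operatorname{Per}(F;B_s)+Ks^2$, for some $K=K(U,t)$.

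From now on $E_t$ denotes this open representative, and $\Gamma_t:=\Omega\cap\partial E_t$. Let $\nu$ be the outer normal and $\tau$ a unit tangent. Primes denote arclength derivatives, and the curvature is defined by $\tau'=-\kappa\nu$. The Euler–Lagrange equation of $I_t$ is
$$(\rho\tau)'=\nabla\rho-\rho h_t\nu,\qquad\text{that is,}\qquad \kappa+\frac{\partial_\nu\rho}{\rho}=h_t .\tag{3.1}$$
The first form holds weakly and shows that $\Gamma_t$ is $C^2$. The second then shows that it is $C^3$.

**Lemma 3.1.** *Under (A), $E_t\subset\{\alpha r^2>t\}$ for every $t>0$. Hence $w\le\alpha r^2$.*

*Proof.* Let $s=\sqrt{t/\alpha}$ and $Z=\{z:(s,z)\in E_t\}$. For $z\in Z$, (2.2) gives $\int_0^sg(r,z)\,dr=\infty$. Since $\int_{E_t}g<\infty$, for a.e. $z\in Z$ the segment $(0,s)\times\{z\}$ is not contained in $E_t$. It therefore meets $\Gamma_t$, at a point where $\rho\ge\rho(s,z)$. Projecting onto the $z$-axis, we obtain
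$$\int_Z\rho(s,z)\,dz\le\int_{\Gamma_t\cap\{r<s\}}\rho\,d\mathcal H^1 .$$
Thus $P(E_t\cap\{r>s\})\le P(E_t)$. As $h_t<0$ for $r<s$, minimality forces $|E_t\cap\{r<s\}|=0$. The claim follows because $E_t$ is open. $\square$

Consequently, in both cases,
$$\overline{E_t}\subset\{r>0\}\quad\text{and}\quad|h_t|\le C\ \text{ on }\overline{E_t},\qquad\text{for }0<t\le T.\tag{3.2}$$
Under (B), the same holds with $\overline\Omega$ in place of $\overline{E_t}$. For $t\ge T$ the set $E_t$ is empty.

**Lemma 3.2.** *For every $t>0$,*
$$\mathcal H^1(\Gamma_t)\le C\,P(E_t).\tag{3.3}$$
*Each component of $\Gamma_t$ is either a closed curve or an arc that meets $\Sigma$ orthogonally at both ends.*

*Proof.* Along a component $\gamma$, (3.1), (3.2) and (2.1) give
$$(\rho\tau\cdot\nabla\rho)'=|\nabla\rho|^2+\rho\big(D^2\rho(\tau,\tau)-h_t\,\partial_\nu\rho\big)\ \ge\ c-C\rho.\tag{3.4}$$
The function $\rho\tau\cdot\nabla\rho$ is bounded and $\int_\gamma\rho\le P(E_t)<\infty$, so $\gamma$ has finite length. If it is not closed, it therefore has two endpoints. These lie on $\partial\Omega$, because $\Gamma_t$ is a relatively closed submanifold of $\Omega$ without boundary. By (3.2) they lie on $\Sigma$, where $\rho=0$.

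In either case the left side of (3.4) integrates to zero over $\gamma$, so $c\,\mathcal H^1(\gamma)\le C\int_\gamma\rho$. Summing over the components gives (3.3).

Finally, measure arclength $s$ from an endpoint $x_0$. Integrating (3.1) gives $\rho\tau=s\nabla\rho(x_0)+o(s)$. Hence $\tau\to\nabla\rho(x_0)/|\nabla\rho(x_0)|$ as $s\to0$. $\square$

## 4. Flat zones at the extremal levels

**Proposition 4.1.** *There is $a=a(\rho,\alpha)>0$ such that, for $0<t\le T$, the measure of $E_t$ is either zero or at least $a$. Under (B), the same holds for $\Omega\setminus E_t$.*

*Proof.* Let $F=E_t$, or, under (B), $F=\Omega\setminus\overline{E_t}$. Comparing $E_t$ with $\emptyset$ in the first case and with $\Omega$ in the second, we get $P(E_t)\le C|F|$. Hence, by (3.3),
$$\mathcal H^1(\Gamma_t)\le C|F| .$$
The rest of $\partial F$ is a compact subset of $\Sigma$, so $F$ has finite perimeter in $\mathbb R^2$. Since $F\subset\Omega$, its outer normal on $\Sigma\cap\partial^*F$ is $-\nabla\rho/|\nabla\rho|$. The Gauss–Green formula gives
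$$\int_{\Sigma\cap\partial^*F}|\nabla\rho|\,d\mathcal H^1=\int_{\Gamma_t}\nabla\rho\cdot\nu_F\,d\mathcal H^1-\int_F\Delta\rho\ \le\ C|F| .$$
As $|\nabla\rho|\ge c$ on $\Sigma$, the whole perimeter of $F$ is at most $C|F|$. The isoperimetric inequality in the plane now gives
$$\sqrt{4\pi|F|}\le\operatorname{Per}(F;\mathbb R^2)\le C|F| .\qquad\square$$

## 5. Application to rotating condensates

We number the conclusions as in [2, Theorem 5.1].

**Theorem 5.1.** *Assume (1.1) and either (A) or (B). For every $\alpha>0$, the functional $I$ has a unique minimizer $w\in H$, and the following hold.*

1. *Each inclusion in (2.3) characterizes $w$. So does the property that $E_t(w)$ minimizes $I_t$ among admissible sets for a.e. $t\in\mathbb R$.*
2. *Let $c_*=0$ under (A), and $c_*=\int_\Omega r^2g\big/\int_\Omega g$ under (B). Then $w$ is constant if and only if $2\alpha\|r^2-c_*\|_*\le1$.*
3. *$\|w\|_\infty=\inf\{t>0:\ I_t(F)>0\text{ for all admissible }F\text{ with }|F|>0\}$.*
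4. *$|\{w=\operatorname{ess\,sup}w\}|>0$.*
5. *Under (B), $|\{w=\operatorname{ess\,inf}w\}|>0$.*
6. *Under (A), $0\le w\le\alpha r^2$. In particular, $w$ and its normal derivative vanish on $\partial\Omega\cap\{r=0\}$.*
7. *$w\in BV(\Omega)$, and $w$ satisfies the Neumann condition on $\Sigma$, in the sense that for every $t>0$ the curves of $\Gamma_t$ meet $\partial\Omega$ orthogonally.*
8. *Under (A), for every $t>0$ each component of $E_t$ is simply connected.*

**Remark 5.2.** In (3), null sets must be excluded because $I_t(\emptyset)=0$; this is implicit in [2]. Conclusion (7) is stated there for almost every level only.

*Proof of Theorem 5.1.* Existence, uniqueness and (2.3) were shown in Section 2.2.

(1) For $t<0$ we have $h_t>0$, so the only minimizer of $I_t$ is $\emptyset=E_t$. Together with Lemma 2.1, this shows that $E_t$ is the unique minimizer of $I_t$ for all but countably many $t$. A function is determined by almost all of its level sets, so the claim follows.

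(2) Under (A), $g\notin L^1(\Omega)$ by (2.2), so the only constant in $H$ is $0$. Under (B), taking $v=\pm1$ in (2.4) gives $\langle u_0-w,1\rangle=0$. In both cases the only possible constant minimizer is $\alpha c_*$. For this function the equality in (2.4) is automatic, and the inequality reads $2\alpha\|r^2-c_*\|_*\le1$.

(3) If $t>\|w\|_\infty$, then (2.5) gives $I_t(F)>0$ whenever $|F|>0$. If $0<t<\|w\|_\infty$, it gives $I_t(E_t)<0$.

(4), (5) These are trivial if $w$ is constant. Otherwise apply Proposition 4.1, letting $t\uparrow\operatorname{ess\,sup}w$ and $t\downarrow\operatorname{ess\,inf}w$ respectively.

(6) This is Lemma 3.1.

(7) By the coarea formula and (3.3), $|Dw|(\Omega)=\int_0^\infty\mathcal H^1(\Gamma_t)\,dt\le CJ(w)$. Orthogonality is part of Lemma 3.2.

(8) Let $U$ be the open region enclosed by a Jordan curve lying in a component $G$ of $E_t$. Each point of $U$ lies on a horizontal segment with both ends in $G$. By (2.2) and Lemma 3.1, $\overline U\subset\Omega$ and $h_t>0$ on $U$. The boundary of $E_t\cup U$ in $\Omega$ is contained in $\Gamma_t$, so
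$$I_t(E_t\cup U)\le I_t(E_t)-\int_{U\setminus E_t}\rho h_t .$$
Thus $|U\setminus E_t|=0$. For our regular representative this means $U\subset E_t$, and so $U\subset G$. $\square$

The only remaining assertion of [2, Theorem 5.1] is that, under (A), $\partial G\cap\partial\Omega\ne\emptyset$ for each component $G$ of $E_t$. The argument given there translates the set in the $r$-direction. This lowers the weighted perimeter, but it may also lower $\int\rho h_t$. The assertion in fact requires a further hypothesis.

**Proposition 5.3.** *There is $\rho\in C^\infty(\mathbb R^2)$, even in $r$ and satisfying (1.1), such that $\Omega$ is a half-disc, $\partial_r\rho<0$ in $\Omega$, and the following holds. For $\alpha=1$ and every $t\in(0,1]$, some component of $E_t$ is compactly contained in $\Omega$.*

**Proposition 5.4.** *Assume (1.1), (A) and $D^2\sqrt\rho\le0$ in $\Omega$; the last condition holds whenever $\rho$ is concave. Then for every $t>0$ the set $\Gamma_t$ contains no closed curve, and every component $G$ of $E_t$ satisfies $\partial G\cap\partial\Omega\neq\emptyset$.*

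## APPENDIX A. CLOSED LEVEL CURVES

*Proof of Proposition 5.3.* The density will have a high, thin ridge, and will decay rapidly in $r$ on both sides of it.

**Step 1.** Let $\delta=10^{-4}$. Choose smooth nonnegative functions $\beta,\zeta,\eta$ on $\mathbb R$ such that:

- $\beta=0$ on $[-\delta,\delta]$, and $\beta=1$ outside $(-2\delta,2\delta)$;
- $\zeta$ is supported in $(-\delta,\delta)$, and $\int\zeta=1$;
- $\eta$ is even, supported in $(-3,3)$, equal to $1$ on $[0,2]$, and nonincreasing on $[0,\infty)$.

For $M>0$ set
$$\rho_0=1-\frac{r^2+z^2}{900},\qquad\rho_1=\rho_0\,\beta(z)\,e^{2(900-r^2)},\qquad\rho=\rho_0+\rho_1+M\eta(r)\zeta(z).$$
Then $\Omega=B_{30}(0)\cap\{r>0\}$, (1.1) holds, and $\partial_r\rho<0$ in $\Omega$.

Let $S=[0,3]\times[-\delta,\delta]$. Note that $\rho_1=0$ on $S$, that $\rho=\rho_0+\rho_1$ on $\Omega\setminus S$, and that $\rho=\rho_0\le1$ on $\Omega\cap\partial S$. Fix $\alpha=1$ and $0<t\le1$, so that $2(r-1/r)\le h_t\le2r$.

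**Step 2.** For a constant $K$ independent of $M$ and $t$,
$$I_t(\Omega\cap\{r>1\})\le K+M-M\int_1^2 2\Big(r-\frac1r\Big)dr\le K-\frac M2 .$$
Every admissible set disjoint from $S$ has energy at least $-\int_\Omega2r(\rho_0+\rho_1)$, which does not depend on $M$ or $t$. We may therefore fix $M$ so large that $E_t\cap S\ne\emptyset$ for all $t\in(0,1]$.

**Step 3.** Compare $E_t$ with $E_t\cap S$. Since $\mathcal H^1(\Omega\cap\partial S)=6+2\delta$, we get
$$\int_{\Gamma_t\setminus S}(\rho_0+\rho_1)\,d\mathcal H^1\le6+2\delta+\int_{E_t\setminus S}2r(\rho_0+\rho_1)\le7+\int_{E_t}4r\rho_1 .$$
For the second inequality we used that $\rho_0\le\rho_1$ where $|z|\ge2\delta$, and that $\int_{\Omega\cap\{|z|<2\delta\}}2r\rho_0\le3600\,\delta$.

Now $4r\rho_1\le-\partial_r\rho_1$ in $\Omega$, and $\rho_1$ vanishes on $\Sigma\cup S$. The Gauss–Green formula therefore gives $\int_{E_t}4r\rho_1\le\int_{\Gamma_t\setminus S}\rho_1\,d\mathcal H^1$. Hence
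$$\int_{\Gamma_t\setminus S}\rho_0\,d\mathcal H^1\le7.\tag{A.1}$$

**Step 4.** The annulus $\{4<|x|<15\}$ is disjoint from $S$, and $\rho_0\ge3/4$ on it. If $\Gamma_t$ met every circle $\partial B_s(0)$ with $4<s<15$, the integral in (A.1) would be at least $33/4>7$. So one of the semicircles $\Omega\cap\partial B_s(0)$ misses $\Gamma_t$.

This semicircle is connected, and by Lemma 3.1 its points near the axis lie outside $E_t$. It is therefore disjoint from $E_t$. Any component of $E_t$ that meets $S$ is then contained in $\overline{B_s(0)}\cap\{r\ge\sqrt t\}$, which is a compact subset of $\Omega$. $\square$

The next proof uses the second variation. Dividing the test function by the square root of the weight is a familiar device for stable minimal and prescribed mean curvature surfaces; compare the methods of Schoen and Yau and of Gromov described in [5].

*Proof of Proposition 5.4.* If $\partial G\cap\partial\Omega=\emptyset$, then $\partial G$ is a nonempty, compact and relatively open subset of $\Gamma_t$, so it contains a closed curve. It is thus enough to rule out a closed component $\gamma$ of $\Gamma_t$. Write $h=h_t$, $\sigma=\sqrt\rho$ and $b=\partial_\nu\rho/\rho$, so that $h=\kappa+b$ by (3.1). All integrals below are over $\gamma$.

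**Step 1.** Move $\gamma$ to $\gamma+\varepsilon\varphi\nu$. The length element becomes $1+\varepsilon\kappa\varphi+\frac12\varepsilon^2\varphi'^2+o(\varepsilon^2)$, and the area element at normal distance $y$ is $1+\kappa y$. Minimality of $E_t$ gives
$$\begin{aligned}0&\le\int\rho\varphi'^2+\big(D^2\rho(\nu,\nu)+2\kappa\,\partial_\nu\rho-\partial_\nu(\rho h)-\kappa\rho h\big)\varphi^2\\
&=\int\rho\varphi'^2+\Big(\frac{2D^2\sigma(\nu,\nu)}{\sigma}-\kappa^2-\frac{b^2}2-\partial_\nu h\Big)\rho\varphi^2 .\end{aligned}$$
Take $\varphi=\psi/\sigma$. Integration by parts gives $\int\rho\varphi'^2=\int\psi'^2+\psi^2\sigma''/\sigma$, where $\sigma''=D^2\sigma(\tau,\tau)-\frac12\kappa b\sigma$. Since $D^2\sigma\le0$, it follows that
$$0\le\int\psi'^2-\psi^2\Big(\kappa^2+\frac{\kappa b}2+\frac{b^2}2+\partial_\nu h\Big).\tag{A.2}$$

**Step 2.** Let $n$ be the $r$-component of $\nu$, and choose $\psi=\sqrt{3+n}$. Then $\psi'^2\le\kappa^2/8$ and $\partial_\nu h=n\,\partial_rh$. By Lemma 3.1, $\partial_rh=2\alpha+2t/r^2$ lies in $[2\alpha,4\alpha]$ on $\gamma$. Hence
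$$\partial_rh\,\Big[(3+n)n+\frac{1-n^2}2\Big]-8\alpha n\ge0,$$
because the left side is affine in $\partial_rh$ and equals $\alpha(1-n)^2$ and $2\alpha(1+n)^2$ at the two ends of that interval.

We integrate this inequality. As $\gamma$ is closed, $\int n=0$, and
$$\int(1-n^2)\,\partial_rh=\int h'r'=-\int hr''=\int h\kappa n .$$
Therefore $-\int\psi^2\partial_\nu h\le\frac12\int n\kappa(\kappa+b)$. Substituting into (A.2), we find
$$0\le-\int\Big(\frac{23}8+\frac n2\Big)\kappa^2+\frac32\kappa b+\frac{3+n}2\,b^2\ \le\ -\int\Big(2\kappa^2+\frac32\kappa b+b^2\Big),$$
where the first minus sign applies to the integral of all three terms. The last quadratic form is positive definite, and $\kappa\not\equiv0$ on a closed curve. This is a contradiction. $\square$

## REFERENCES

[1] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

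[2] P. Athavale, R. L. Jerrard, M. Novaga, G. Orlandi, Weighted TV minimization and applications to vortex density models, *J. Convex Anal.* 24 (2017), 1051–1084; arXiv:1509.03713.

[3] S. Baldo, R. L. Jerrard, G. Orlandi, H. M. Soner, Vortex density models for superconductivity and superfluidity, *Comm. Math. Phys.* 318 (2013); arXiv:1112.0293.

[4] I. Ekeland, R. Temam, *Convex Analysis and Variational Problems*, North-Holland, 1976.

[5] M. Gromov, Four lectures on scalar curvature, arXiv:1908.10612.

[6] K. Jalalzai, Some remarks on the staircasing phenomenon in total variation-based image denoising, *J. Math. Imaging Vision* 54 (2016); arXiv:1402.0091.

[7] A. Montero, B. Stephens, On the geometry of Gross–Pitaevski vortex curves for generic data, *Proc. Amer. Math. Soc.* 141 (2013).

[8] L. Rudin, S. Osher, E. Fatemi, Nonlinear total variation based noise removal algorithms, *Physica D* 60 (1992), 259–268.

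[9] I. Tamanini, *Regularity Results for Almost Minimal Oriented Hypersurfaces in $\mathbb R^n$*, Quaderni del Dipartimento di Matematica dell'Università di Lecce 1, 1984.
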